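\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[headings]{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{thm}{Theorem}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\reg}{\operatorname{reg}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

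\title{Betti numbers of symbolic powers of secant ideals of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We extend Green's $(2g+1+p)$-theorem, and the theorem of Ein, Niu and Park on syzygies of secant varieties of curves, to symbolic powers. For a smooth curve whose degree exceeds an explicit bound, we show that the $m$-th symbolic power of the ideal of the $k$-th secant variety is componentwise linear for $p$ steps. We compute its Hilbert function, its graded Betti numbers in those steps and its regularity, and we prove that it is a sum of products of secant ideals. In genus zero no bound is needed, and we obtain all graded Betti numbers of all symbolic powers of Hankel determinantal ideals.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The first syzygies of a projective curve become linear as the degree of the embedding grows, and so do those of its secant varieties. Much less is known about the forms that vanish to higher order along these varieties. We attach to a curve a class of ideals, called shape ideals, which contains the symbolic powers of all its secant ideals. We then compute their graded Betti numbers in a range that grows with the degree.

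We begin with notation. Let $C$ be a smooth complex projective curve of genus $g$, embedded by the complete linear system of a very ample line bundle $L$ of degree $d$. Put $V=H^0(C,L)$ and $S=\Sym V$. The $k$-th secant variety $\Sigma_k$ is the closure of the union of the spans of $k+1$ points of $C$, and $I_k\subset S$ is its ideal. In particular $\Sigma_0=C$. A graded ideal $I\subset S$ is \textbf{componentwise linear for $p$ steps} if, for every $e$, the ideal $I_{\langle e\rangle}$ generated by the forms of degree $e$ in $I$ satisfies
$$\beta_{i,i+j}(I_{\langle e\rangle})=0\quad\text{for } i<p \text{ and } j\neq e.$$

A \textbf{shape} is a possibly empty sequence $\lambda=(\lambda_1\geq\dots\geq\lambda_c)$ of positive integers, extended by zeros when convenient. Its size is $|\lambda|=\sum_j\lambda_j$. For shapes of arbitrary sizes we write $\mu\unrhd\lambda$ if $\mu_1+\dots+\mu_j\geq\lambda_1+\dots+\lambda_j$ for all $j$. A set of shapes that is closed upwards under $\unrhd$ is a \textbf{filter}. The shape of $\alpha\in\mathbb{Z}_{\geq0}^n$ is given by $\sh(\alpha)_j=\#\{a:\alpha_a\geq j\}$.

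For a form $f\in S$ and points $x_1,\dots,x_n$ of the affine cone over $C$, we expand
$$f(t_1x_1+\dots+t_nx_n)=\sum_\alpha f_\alpha(x_1,\dots,x_n)\,t^\alpha .$$
The coefficient $f_\alpha$ is a section of $L^{\alpha_1}\boxtimes\dots\boxtimes L^{\alpha_n}$ on $C^n$, and whether it is zero depends only on $\sh(\alpha)$. Let $\supp f$ be the set of all shapes $\sh(\alpha)$ with $f_\alpha\neq0$, where $n$ is arbitrary.

\begin{definition}
  The \textbf{shape ideal} of a filter $U$ is the subspace $I(U)\subset S$ spanned by the forms $f$ with $\supp f\subset U$.
\end{definition}

Our interest in these ideals comes from the problem of finding the generators and syzygies of the symbolic powers $I_k^{(m)}$. For $m=1$, Ein, Niu and Park \cite[Theorem 1.2]{ENP} proved a conjecture of Sidman and Vermeire: if $p\geq1$ and $d\geq 2g+2k+1+p$, then $I_k$ is generated in degree $k+2$ and is linear for $p$ steps. The case $k=0$ is Green's theorem \cite{Gr}. The Hilbert polynomial of $\Sigma_k$ is computed recursively in \cite{ENP26}.

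For $m\geq2$ and $g=0$, Conca \cite{Co} found the generators and a Gr\"obner basis of $I_k^{(m)}$; see also \cite{Nam,Su}. His result reads
\begin{equation}
  \label{eq:products}
  I_k^{(m)}=\sum_{\substack{\nu_1+\dots+\nu_s=m\\ s,\nu_1,\dots,\nu_s\geq1}} I_{k+\nu_1-1}\cdots I_{k+\nu_s-1}.
\end{equation}
Sullivant \cite{Su} called an ideal differentially perfect when its secant ideals satisfy \eqref{eq:products} for all $k$ and $m$, and he began the classification of such ideals. In positive genus, the forms of lowest degree in $I_0^{(m)}$ are described by prolongation \cite{LM,SS}. Bertram \cite{Be} and Vermeire \cite{Ve} proved vanishing theorems for powers of the ideal sheaf of $C$, and Thaddeus \cite{Th} computed dimensions of spaces of forms with given multiplicity along $C$. To our knowledge, the generators of $I_k^{(m)}$ for general $m$ were not known in positive genus, even for $k=0$. Nor were its graded Betti numbers, even for $g=0$. Our main result (Theorem \ref{thm:main}) is the following.

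\begin{thm}
  Let $k\geq0$ and $m,p\geq1$, with $p\geq\min\{k,2g-2\}$. If
  $$d\geq 2g+2k+2m-1+p,$$
  then $I_k^{(m)}$ is componentwise linear for $p$ steps. For $i<p$, the number $\beta_{i,i+j}(I_k^{(m)})$ is zero unless $j=m+s(k+1)$ with $1\leq s\leq m$. These Betti numbers and the Hilbert function of $I_k^{(m)}$ are given by explicit formulas in $g$, $d$, $k$ and $m$.
\end{thm}

For $m=1$ the bound on $d$ is that of \cite{ENP}, and there is no pair $(k,m)$ for which it can be lowered in general (Section \ref{sec:other}). The side condition on $p$ is vacuous if $k\leq1$ or $g\leq1$. In the other cases it means that the first few steps are obtained from the bound for $p=\min\{k,2g-2\}$. We also prove the following.
\begin{itemize}
\item[(1)] Formula \eqref{eq:products} holds in every genus when $d\geq 2g+4k+2m+1$ (Theorem \ref{thm:products}).
\item[(2)] If $g\geq1$, $m\geq2$ and $d\geq 4g+2k+2m-3$, then $\reg I_k^{(m)}=m(k+2)$ (Corollary \ref{cor:reg}).
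\item[(3)] If $g=0$, then $I_k^{(m)}$ is componentwise linear for all $d$, $k$ and $m$, and we give a closed formula for its whole Betti table (Corollary \ref{cor:hankel}).
\end{itemize}

The proofs use several known techniques. Filtering symmetric functions by their restrictions to diagonals is the Gordon filtration of Stoyanovsky and Feigin \cite{SF}; a related filtration for surfaces appears in \cite{Sc}. For a filter $U$, the monomials $t^\alpha$ with $\sh(\alpha)\in U$ span a symmetric strongly shifted ideal in the sense of Biermann et al. We use their method \cite[\S5]{B+} of computing Betti numbers from a lexicographic filtration whose factors have linear resolutions. Our factors are analogues of the modules $J_{z,l}$ of Raicu \cite{Ra}. To control their syzygies we prove a new vanishing theorem on varieties of flags of divisors (Theorem \ref{thm:vanishing}). For flags of length one it is the key vanishing theorem of \cite{ENP}.

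The plan is the following. Section \ref{sec:shapes} contains the combinatorics of shapes, and Section \ref{sec:vanishing} the vanishing theorem. In Section \ref{sec:decomp} we decompose $S/I(U)$, and in Section \ref{sec:linear} we deduce its syzygies. Section \ref{sec:secant} applies these results to secant varieties, and Section \ref{sec:other} discusses the bounds.

\section{Shape ideals}
\label{sec:shapes}

This section collects the facts about shapes that we need. For $\alpha\in\mathbb{Z}_{\geq0}^n$ we have
\begin{equation}
  \label{eq:partial}
  \sh(\alpha)_1+\dots+\sh(\alpha)_j=\sum_a\min\{\alpha_a,j\}.
\end{equation}
Increasing an entry of $\alpha$ therefore increases $\sh(\alpha)$ for $\unrhd$, which shows that $I(U)$ is an ideal.

\begin{example}
  A form $f$ vanishes on $\Sigma_k$ if and only if $f_\alpha=0$ for all $\alpha\in\mathbb{Z}_{\geq0}^{k+1}$. Hence $I_k$ is the shape ideal of the filter $\{\mu:\mu_1\geq k+2\}$.
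\end{example}

For a filter $U$ and an integer $e$, let $U_{\leq e}$ be the filter generated by the shapes in $U$ of size at most $e$. The ideals $I(U_{\leq e})\subset I(U)$ agree in degrees at most $e$.

We write $\mu>_\lex\lambda$ if the first nonzero entry of $\mu-\lambda$ is positive. For a shape $\lambda$ with $c$ nonzero entries, put
$$W(\lambda)=\{\mu:\mu\geq_\lex\lambda\},\qquad P(\lambda)=\{\mu:\mu_j=\lambda_j\text{ for }1\leq j\leq c\}.$$
Since $\mu\unrhd\lambda$ implies $\mu\geq_\lex\lambda$, both $W(\lambda)$ and $W(\lambda)\setminus\{\lambda\}$ are filters. A \textbf{block with base $\lambda$} is either the set $\{\lambda\}$ or, if $\lambda$ is not empty, the set $P(\lambda)$. A block is an interval for the lexicographic order, and its base is its least element.

\begin{lemma}
  \label{lem:blocks}
  Let $U$ be a nonempty filter with $U=U_{\leq e}$. The complement of $U$ is a finite disjoint union of blocks whose bases have size less than $e$.
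\end{lemma}

\begin{proof}
  We may assume $e\geq1$. Let $\mu\notin U$ with $|\mu|\geq e$, and let $\lambda=(\mu_1,\dots,\mu_c)$ be the longest initial segment of $\mu$ of size less than $e$. We claim that $P(\lambda)\cap U=\emptyset$. Otherwise there are $\nu\in P(\lambda)$ and $\rho\in U$ with $\nu\unrhd\rho$ and $|\rho|\leq e$. The first $c$ partial sums of $\mu$ are those of $\nu$, and the later ones are at least $e$. Thus $\mu\unrhd\rho$, which contradicts $\mu\notin U$. As $U$ is not empty, the claim also shows that $\lambda$ is not empty.

  Two sets of the form $P(\lambda)$ are nested or disjoint. Take the maximal ones among those with $|\lambda|<e$ and $P(\lambda)\cap U=\emptyset$. By the claim, every remaining shape outside $U$ has size less than $e$, and we make it a block by itself.
\end{proof}

\section{Vanishing on flags of divisors}
\label{sec:vanishing}

The aim of this section is to prove the cohomological statements on which the paper rests. A sheaf is \textbf{acyclic} if its cohomology vanishes in positive degrees.

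Let $C_n$ be the $n$-th symmetric product of $C$, where $C_0$ is a point, and let $P$ be a line bundle on $C$. We use the following bundles on $C_n$:
\begin{itemize}
\item the vector bundle $E(P)$ with fiber $H^0(P|_\xi)$ at $\xi$, and $N(P)=\det E(P)$;
\item the line bundle $T(P)$ obtained by descent from $P^{\boxtimes n}$;
\item the subsheaf $A(P)\subset T(P)$ of sections vanishing on the diagonal, whose pullback to $C^n$ is $P^{\boxtimes n}(-2\sum_{a<b}\Delta_{ab})$, where $\Delta_{ab}=\{x_a=x_b\}$;
\item if $H^1(P(-\xi))=0$ for all $\xi\in C_n$, the kernel $M(P)$ of the surjection $H^0(P)\otimes\cO\to E(P)$, which has fiber $H^0(P(-\xi))$ and rank $\deg P-n+1-g$.
\end{itemize}
A subscript $\xi$ indicates the pullback along a morphism $\xi\colon X\to C_n$. We recall some standard facts from \cite[\S3.1]{ENP} and \cite[\S2]{ENP26}. For $x\in C$, the bundle $T(\cO(x))$ is ample and corresponds to the divisor $\{\xi\geq x\}$. Moreover
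\begin{gather}
  \nonumber
  N(P\otimes Q)\cong N(P)\otimes T(Q),\qquad A(P\otimes Q)\cong N(P)\otimes N(Q),\qquad \omega_{C_n}\cong N(\omega_C),\\
  \label{eq:cohN}
  H^i(C_n,N(P))\cong\wedge^{n-i}H^0(P)\otimes\Sym^iH^1(P).
\end{gather}
If $\xi=\xi'+D$ for a fixed effective divisor $D$, then
\begin{equation}
  \label{eq:restrict}
  T_\xi(P)\cong T_{\xi'}(P),\qquad A_\xi(P)\cong A_{\xi'}(P(-2D)),\qquad M_\xi(P)\cong M_{\xi'}(P(-D)).
\end{equation}

The next lemma is a support argument of the kind used in generic vanishing theory (cf.\ \cite{PP}). For $y\in C^w$ we write $D_y=y_1+\dots+y_w$.

\begin{lemma}
  \label{lem:leray}
  Let $\cF$ be a coherent sheaf on a projective variety $X$, let $\xi\colon X\to C_n$ be a morphism, and let $\varepsilon=\pm1$. Suppose that $H^0(P(\varepsilon\xi))=0$ at every point of $X$, and let $H$ be the vector bundle on $X$ with fiber $H^1(P(\varepsilon\xi))$. Fix $w\geq0$ and $j>0$, and put
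  $$Z_i=\{y\in C^w: H^i(X,\cF\otimes T_\xi(\cO(\varepsilon D_y)))\neq0\}.$$
  If each $Z_i$ with $i\geq j$ is empty or has dimension less than $w+j-i$, then $H^j(X,\cF\otimes\wedge^wH)=0$.
\end{lemma}

\begin{proof}
  Let $\mathcal{D}_a\subset C^w\times X$ be the pullback of the universal divisor by $(y_a,\xi)$, and let $\mathcal G=(P^{\boxtimes w}\boxtimes\cF)(\varepsilon\sum_a\mathcal D_a)$. By the K\"unneth and projection formulas, the only nonzero direct image of $\mathcal G$ on $X$ is the $w$-th one, which is $\cF\otimes H^{\otimes w}$. So $H^j(\cF\otimes\wedge^wH)$ is a direct summand of $H^{j+w}(\mathcal G)$.

  The sheaf $\mathcal G$ is flat for the projection $\pi$ to $C^w$, and its fiber over $y$ is $\cF\otimes T_\xi(\cO(\varepsilon D_y))$. By cohomology and base change, $R^i\pi_*\mathcal G$ is supported in $Z_i$. Hence $H^{w+j-i}(C^w,R^i\pi_*\mathcal G)=0$ for $i\geq j$. This group also vanishes for $i<j$, because $\dim C^w=w$. The Leray spectral sequence gives $H^{j+w}(\mathcal G)=0$.
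\end{proof}

\begin{lemma}
  \label{lem:dual}
  Let $X$, $\cF$ and $\xi$ be as above, with $\dim X=r$. Let $P,Q$ be line bundles on $C$ such that $M_\xi(P)$ is defined, of rank $\rho$, and let $j>0$. Then
  $$H^j(X,\cF\otimes A_\xi(P\otimes Q)\otimes\wedge^qM_\xi(P))=0$$
  in each of the following cases:
  \begin{enumerate}[label=(\alph*)]
  \item $\cF\otimes N_\xi(\eta)$ is acyclic for every nonspecial line bundle $\eta$, and $\rho-q\geq h^1(Q)+r-j$;
  \item $\cF\otimes N_\xi(Q(D))$ is acyclic for every effective divisor $D$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We may assume that $w=\rho-q$ is non-negative. Since $\det M_\xi(P)\cong N_\xi(P)^{-1}$, the sheaf in question is $\cF\otimes N_\xi(Q)\otimes\wedge^wM_\xi(P)^\vee$. By Serre duality, $M_\xi(P)^\vee$ is the bundle $H$ of Lemma \ref{lem:leray} for $\omega_C\otimes P^{-1}$ and $\varepsilon=1$. The relevant sets are
  $$Z_i=\{y\in C^w:H^i(\cF\otimes N_\xi(Q(D_y)))\neq0\},\qquad j\leq i\leq r.$$
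  In case (b) they are empty. In case (a), if $y\in Z_i$ then $Q(D_y)$ is special, so $D_y$ is contained in a member of $|\omega_C\otimes Q^{-1}|$. Thus $Z_i$ is empty or $\dim Z_i\leq h^1(Q)-1<w+j-r\leq w+j-i$.
\end{proof}

For integers $\lambda_1\geq\dots\geq\lambda_c\geq0$ and $\lambda_{c+1}=0$, let
$$X_\lambda=\prod_{j=1}^cC_{\lambda_j-\lambda_{j+1}}.$$
This variety has dimension $\lambda_1$. Adding up the last factors, we regard its points as flags $\xi_1\geq\dots\geq\xi_c$ of effective divisors with $\deg\xi_j=\lambda_j$. We define
$$B_\lambda=A_{\xi_1}(L)\otimes\dots\otimes A_{\xi_c}(L).$$
For the empty shape, $X_\lambda$ is a point. If $D$ is effective of degree $e\leq\lambda_c$, then subtracting $D$ identifies $X_\lambda(D)=\{\xi_c\geq D\}$ with $X_{(\lambda_1-e,\dots,\lambda_c-e)}$. For $c\geq2$ we put $\lambda^-=(\lambda_1,\dots,\lambda_{c-1})$. The map $\pi\colon X_\lambda\to X_{\lambda^-}$ that forgets $\xi_c$ is finite and flat, and $(\pi,\xi_c)$ embeds $X_\lambda$ in $X_{\lambda^-}\times C_{\lambda_c}$.

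\begin{lemma}
  \label{lem:push}
  Let $l=\lambda_c$. For every line bundle $\eta$ on $C$, the restriction map $\wedge^lE_{\xi_{c-1}}(\eta)\to\pi_*N_{\xi_c}(\eta)$ is an isomorphism.
\end{lemma}

\begin{proof}
  Both sides are locally free of rank $\binom{\lambda_{c-1}}{l}$, so it suffices to check surjectivity at a point. This depends only on $\eta$ near the support of $\xi_{c-1}$, so we may take $\eta=\cO(ex)$ with $e\gg0$. The fiber of $\pi$ is a finite subscheme of $C_l$. By Serre vanishing, $\wedge^lH^0(\eta)=H^0(C_l,N(\eta))$ maps onto the sections of $N(\eta)$ over this subscheme. This map factors through the fiber of $\wedge^lE_{\xi_{c-1}}(\eta)$.
\end{proof}

\begin{lemma}
  \label{lem:wedge}
  Let $\cF$ be a vector bundle on $X_\lambda$, let $\xi=\xi_c$, and let $0\leq l\leq\lambda_c$. Suppose that the restriction of $\cF\otimes T_\xi(\cO(-D))$ to $X_\lambda(D')$ is acyclic for all effective divisors $D,D'$ with $\deg D+\deg D'=l$. Then $\cF\otimes\wedge^lE_\xi(\eta)$ is acyclic for every nonspecial line bundle $\eta$.
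\end{lemma}

\begin{proof}
  The case $l=0$ is trivial. We use induction on $h^0(\eta)$, for all $\lambda$, $\cF$ and $l$ at once. If $h^0(\eta)=0$, then $E_\xi(\eta)$ is isomorphic to the bundle with fiber $H^1(\eta(-\xi))$. Lemma \ref{lem:leray} applies with $\varepsilon=-1$ and $w=l$, since the sets $Z_i$ with $i>0$ are empty by hypothesis.

  If $h^0(\eta)>0$, choose $x\in C$ such that $\eta(-x)$ is nonspecial. The map $E_\xi(\eta(-x))\to E_\xi(\eta)$ is injective with cokernel $\cO_{X_\lambda(x)}$. Its restriction to the divisor $X_\lambda(x)$ has image $E_{\xi-x}(\eta(-x))$. Taking exterior powers, we obtain an exact sequence
  $$0\longrightarrow\wedge^lE_\xi(\eta(-x))\longrightarrow\wedge^lE_\xi(\eta)\longrightarrow\wedge^{l-1}E_{\xi-x}(\eta(-x))\longrightarrow0$$
  whose last term is a bundle on $X_\lambda(x)$. The restriction of $\cF$ to $X_\lambda(x)$ satisfies the hypothesis for $l-1$. By induction, both outer terms become acyclic after tensoring with $\cF$.
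\end{proof}

We now alternate Lemmas \ref{lem:dual} and \ref{lem:wedge} to remove the divisors of a flag one at a time.

\begin{proposition}
  \label{pro:flags}
  Let $L_1,\dots,L_{c-1}$ be line bundles on $C$ with $\deg L_j\geq 2g-2+\lambda_1+\lambda_j+\lambda_{j+1}$. For every nonspecial $\eta$, the line bundle
  $$A_{\xi_1}(L_1)\otimes\dots\otimes A_{\xi_{c-1}}(L_{c-1})\otimes N_{\xi_c}(\eta)$$
  on $X_\lambda$ is acyclic.
\end{proposition}

\begin{proof}
  We use induction on $c$. The case $c=1$ is \eqref{eq:cohN}. Let $c\geq2$. Take effective divisors $D,D'$ with $\deg D+\deg D'=\lambda_c$, and put $e=\deg D'$ and $\mu=(\lambda_1-e,\dots,\lambda_{c-1}-e)$. By Lemmas \ref{lem:push} and \ref{lem:wedge} and by \eqref{eq:restrict}, it suffices to show that $\cF\otimes A_{\xi_{c-1}}(P)$ is acyclic on $X_\mu$, where
  $$\cF=\bigotimes_{j<c-1}A_{\xi_j}(L_j(-2D')),\qquad P=L_{c-1}(-D-2D').$$
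  We may assume $\mu_1\geq1$. The bundles $L_j(-2D')$ satisfy the degree hypothesis for $\mu$. By induction, $\cF\otimes N_{\xi_{c-1}}(\eta')$ is acyclic for every nonspecial $\eta'$. Moreover
  $$\deg P=\deg L_{c-1}-\lambda_c-e\geq 2g-2+\mu_1+\mu_{c-1}.$$
  Hence $M_{\xi_{c-1}}(P)$ is defined and has rank at least $g+\mu_1-1$. Lemma \ref{lem:dual}(a), with $Q=\cO$ and $q=0$, completes the proof.
\end{proof}

\begin{definition}
  Let $p\geq0$. When $g\geq1$, a shape $\lambda$ is \textbf{$p$-admissible} if
  $$d\geq 2g-1+2\lambda_1+p\qquad\text{and}\qquad d\geq 2g-2+2\lambda_1+\min\{\lambda_2,2g-1\}.$$
  When $g=0$, it is $p$-admissible, for every $p$, if $2\lambda_1\leq d+2$. We say \textbf{admissible} for $0$-admissible.
\end{definition}

For a shape $\lambda$ with $c$ entries and $1\leq j\leq c$, we put
\begin{equation}
  \label{eq:na}
  n_j=\lambda_j-\lambda_{j+1},\qquad a_j=\sum_{i\leq j}(d-2g+2-2\lambda_i).
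\end{equation}
If $g=0$, then $A(L)=\cO(d+2-2n)$ on $C_n=\PP^n$. So $B_\lambda=\cO(a_1,\dots,a_c)$ on $X_\lambda=\prod_j\PP^{n_j}$. Looking at the least $j$ with $n_j>0$, we see that
\begin{equation}
  \label{eq:zero}
  H^0(X_\lambda,B_\lambda)=0\quad\text{if $g=0$ and $\lambda$ is not admissible.}
\end{equation}

\begin{theorem}
  \label{thm:vanishing}
  Let $\lambda$ be a $p$-admissible shape with $c\geq1$ entries. Then
  $$H^j(X_\lambda,B_\lambda\otimes\wedge^qM_{\xi_c}(L))=0\quad\text{for } j>0\text{ and }q\leq j+p.$$
  The restriction on $q$ can be dropped if $g=0$. It can also be dropped if $c\geq2$ and $d\geq 4g+2\lambda_1-3$.
\end{theorem}

\begin{proof}
  Put $r=\lambda_1$, $l=\lambda_c$ and $\cF=\bigotimes_{j<c}A_{\xi_j}(L)$. If $g=0$, then $M_{\xi_c}(L)$ is a sum of $d+1-l$ copies of $\cO(0,\dots,0,-1)$. All $a_j$ are non-negative, and $a_c-q\geq1-l$ for $q\leq d+1-l$. This proves the assertion, so assume $g\geq1$.

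  Suppose that $d\geq 2g-2+2r+\lambda_2$, which is automatic if $c=1$. By Proposition \ref{pro:flags}, $\cF\otimes N_{\xi_c}(\eta)$ is acyclic for every nonspecial $\eta$. For $q\leq j+p$ we have
  $$(d-l+1-g)-q\geq g+2r-l-j\geq g+r-j,$$
  so Lemma \ref{lem:dual}(a) applies with $P=L$ and $Q=\cO$.

  It remains to treat all $q$ when $c\geq2$ and $d\geq 4g+2r-3$. By Lemma \ref{lem:dual}(b), it suffices to show that $\cF\otimes N_{\xi_c}(\cO(D))$ is acyclic for $D$ effective. We may check this on the finite cover $Y=C^{r-l}\times C_l$ of $X_\lambda$. Since $\omega_Y\cong N_{\xi_c}(\cO)\otimes T_{\xi_1}(\omega_C)$, the pullback to $Y$ is
  $$\omega_Y\otimes A_{\xi_1}(L\otimes\omega_C^{-1})\otimes T_{\xi_c}(\cO(D))\otimes\bigotimes_{1<j<c}A_{\xi_j}(L).$$
  The numerical class of $N(\eta)$ on $C_n$ depends only on $\deg\eta$, and it is nef if $\deg\eta=g+n-1$. Indeed, for a given $\xi$ and general $\eta$ the bundle $\eta(-\xi)$ has no cohomology, so $N(\eta)$ has a section that is nonzero at $\xi$. Therefore $A(P)$ is nef on $C_n$ if $\deg P\geq 2g+2n-2$, and ample if the inequality is strict. As $\xi_1\colon Y\to C_r$ is finite, $A_{\xi_1}(L\otimes\omega_C^{-1})$ is ample. The factors after it are nef, and Kodaira vanishing applies.
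\end{proof}

The last result of this section is needed only for formula \eqref{eq:products}.

\begin{proposition}
  \label{pro:mult}
  If $d\geq 2g-3+2\lambda_1+2\lambda_2$, then the multiplication map
  $$\bigotimes_{j=1}^cH^0(C_{\lambda_j},A(L))\longrightarrow H^0(X_\lambda,B_\lambda)$$
  is surjective.
\end{proposition}

\begin{proof}
  The case $c=1$ is trivial. Let $c\geq2$, and put $r=\lambda_1$, $n=\lambda_{c-1}$, $l=\lambda_c\geq1$, $\xi=\xi_{c-1}$ and $B=B_{\lambda^-}$. The hypothesis of Proposition \ref{pro:flags} holds with $L_j=L$, and $B$ is acyclic by Theorem \ref{thm:vanishing}. Let $\mathcal I$ be the ideal sheaf of $X_\lambda$ in $X_{\lambda^-}\times C_l$. By induction on $c$, it suffices to prove
  \begin{equation}
    \label{eq:H1}
    H^1(\mathcal I\otimes(B\boxtimes A(L)))=0.
  \end{equation}

  Let $\eta$ be a general line bundle of degree $w=d-l+1-g$. Then $L\otimes\eta^{-1}$ is general of degree $g-1+l$, hence nonspecial. We have $w\geq g-1+2n$. So the bundles of degree $w$ of the form $\omega_C(D_1-D_2)$, with $D_1\in C_n$ and $D_2$ effective, depend on at most $2g-2+2n-w<g$ parameters. It follows that $M_\xi(\eta)$ is defined.

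  We claim that $B\otimes M_\xi(\eta)\otimes\wedge^iE_\xi(\eta)$ is acyclic for $0\leq i<l$. We check the hypothesis of Lemma \ref{lem:wedge}. Let $\deg D+\deg D'=i$. By \eqref{eq:restrict}, the bundle to be considered on $X_{\lambda^-}(D')$ is
  $$\bigotimes_{j<c-1}A_{\xi_j-D'}(L(-2D'))\otimes A_{\xi-D'}(P\otimes Q)\otimes M_{\xi-D'}(P),$$
  where $P=\eta(-D')$ and $Q=L\otimes\eta^{-1}(-D-D')$. Here $h^1(Q)\leq l-1$, and the rank $\rho=d-2g+2-l-n$ of $M_{\xi-D'}(P)$ satisfies $\rho-1\geq(l-1)+r-1$. Proposition \ref{pro:flags} and Lemma \ref{lem:dual}(a), with $q=1$, show that this bundle is acyclic. The claim follows.

  The map $\wedge^iE_\xi(\eta)\otimes E_\xi(\eta)\to\wedge^{i+1}E_\xi(\eta)$ splits. Hence the claim shows that
  $$H^0(B\otimes\wedge^iE_\xi(\eta))\otimes H^0(\eta)\longrightarrow H^0(B\otimes\wedge^{i+1}E_\xi(\eta))$$
  is surjective for $i<l$. By Lemma \ref{lem:push} and \eqref{eq:cohN}, every section of $B\boxtimes N(\eta)$ over $X_\lambda$ therefore extends to $X_{\lambda^-}\times C_l$.

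  For every nonspecial $\eta'$, the bundle $B\boxtimes N(\eta')$ is acyclic, and so is its restriction to $X_\lambda$ by Proposition \ref{pro:flags}. Thus $H^i(\mathcal I\otimes(B\boxtimes N(\eta')))$ vanishes for $i\geq2$. By the previous paragraph it vanishes for $i=1$ if $\eta'$ is general of degree $w$. On $C_l$ we have $A(L)\cong N(\cO)\otimes\wedge^wM(L)^\vee$, and we apply Lemma \ref{lem:leray} to $\mathcal I\otimes(B\boxtimes N(\cO))$ with $H=M(L)^\vee$ and $j=1$. Since $w\geq g$, we have $\dim Z_1<w$. For $2\leq i\leq r+l$ and $y\in Z_i$ the divisor $D_y$ is special, so $\dim Z_i\leq g-1<w+1-i$. This proves \eqref{eq:H1}.
\end{proof}

\section{Decompositions of shape ideals}
\label{sec:decomp}

We now filter $S/I(U)$ by modules of sections on the varieties $X_\lambda$. For a shape $\lambda$ with $c\geq1$ entries, write $E=E_{\xi_c}(L)$ and define
$$J^\lambda=\bigoplus_{j\geq0}H^0(X_\lambda,\Sym^jE\otimes B_\lambda),$$
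where the $j$-th summand has degree $|\lambda|+j$. The map $V\otimes\cO\to E$ makes $J^\lambda$ a graded $S$-module. Its syzygies are computed by the geometric technique of \cite[Chapter 5]{We}.

\begin{lemma}
  \label{lem:tor}
  Let $\lambda$ be $p$-admissible and $M=M_{\xi_c}(L)$. Then the bundles $\Sym^jE\otimes B_\lambda$ are acyclic, and
  $$\Tor_i(J^\lambda,\CC)_{|\lambda|+i+j}\cong H^j(X_\lambda,B_\lambda\otimes\wedge^{i+j}M).$$
  This space is zero for $i\leq p$ and $j\neq0$. In particular, $J^\lambda$ is generated in degree $|\lambda|$.
\end{lemma}

\begin{proof}
  The bundle $\Sym^nE$ has a left resolution with $q$-th term $\wedge^qM\otimes\Sym^{n-q}V$. So Theorem \ref{thm:vanishing} gives the first assertion. The exact complex
  $$0\to\wedge^nM\to\wedge^nV\otimes\cO\to\wedge^{n-1}V\otimes E\to\dots\to\Sym^nE\to0$$
  then yields an acyclic resolution of $B_\lambda\otimes\wedge^nM$. Its global sections form the part of degree $|\lambda|+n$ of the Koszul complex of $J^\lambda$. This gives the isomorphism, and the vanishing follows from Theorem \ref{thm:vanishing}.
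\end{proof}

\begin{theorem}
  \label{thm:factors}
  Let $U'\subset U$ be filters such that $U\setminus U'$ is a block with base $\lambda$. There is an injective map of graded $S$-modules
  $$I(U)/I(U')\longrightarrow
  \begin{cases}
    H^0(X_\lambda,B_\lambda)&\text{if }U\setminus U'=\{\lambda\},\\
    J^\lambda&\text{if }U\setminus U'=P(\lambda),
  \end{cases}$$
  where $H^0(X_\lambda,B_\lambda)$ is placed in degree $|\lambda|$. It is bijective if $\lambda$ is admissible and $W(\lambda)\subset U$.
\end{theorem}

The statement is trivial for the empty shape. To prove it in the other cases, we first describe $J^\lambda$ locally. Put $r=\lambda_1$ and $l=\lambda_c$. Let $\alpha\in\mathbb{Z}^r_{\geq0}$ be the non-increasing vector of shape $\lambda$, so that
$$c=\alpha_1=\dots=\alpha_l>\alpha_{l+1}\geq\dots\geq\alpha_r\geq1.$$
Then $X_\lambda=C^r/G$, where $G\subset\mathfrak S_r$ is the stabilizer of $\alpha$ and $\xi_j=x_1+\dots+x_{\lambda_j}$. Sections of a vector bundle on $X_\lambda$ are the $G$-invariant sections of its pullback to $C^r$. The pullback of $B_\lambda$ is
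$$(L^{\alpha_1}\boxtimes\dots\boxtimes L^{\alpha_r})\Big(-\sum_{a<b}2\alpha_b\Delta_{ab}\Big).$$
Away from the diagonals, the pullback of $\bigoplus_j\Sym^jE\otimes B_\lambda$ is the sum of the bundles $L^{\beta_1}\boxtimes\dots\boxtimes L^{\beta_r}$ for $\beta$ in the set
$$\Gamma=\alpha+(\mathbb{Z}_{\geq0}^l\times0).$$
Note that $\sh(\Gamma)=P(\lambda)$. A section defined away from the diagonals extends to $C^r$ if it is regular at the generic point of each $\Delta_{ab}$.

Let $K$ be the function field of $C^r$. Fix a rational trivialization of $L$, and let $t_i$ denote it on the $i$-th factor. The expansion $f\mapsto\sum_\beta f_\beta t^\beta$ becomes the algebra map $S\to K[t_1,\dots,t_r]$ that sends $s\in V$ to $\sum_is(x_i)t_i$. Given $a<b$, let $O\subset K$ be the local ring of $\Delta_{ab}$. It has the uniformizer $h=z(x_b)-z(x_a)$, where $z$ is a nonconstant rational function on $C$. Put
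$$u=t_a+t_b,\qquad v=ht_b,\qquad R=O[u,v,t_i:i\neq a,b]\subset O[t_1,\dots,t_r].$$
For a local section $s$ of $L$ we have
$$s(x_a)t_a+s(x_b)t_b=s(x_a)\,u+\frac{s(x_b)-s(x_a)}{h}\,v.$$
Hence the image of $S$ lies in $R$. The same formula shows that, at the generic point of $\Delta_{ab}$, the pullback of $\bigoplus_j\Sym^jE\otimes B_\lambda$ has stalk
\begin{equation}
  \label{eq:stalk}
  \begin{cases}
    h^{2\alpha_b}t^\alpha\,O[t_1,\dots,t_l]&\text{if }b>l,\\
    h^{2c}\,t^\alpha\,O[u,v,t_i:i\leq l,\ i\neq a,b]&\text{if }b\leq l.
  \end{cases}
\end{equation}

\begin{lemma}
  \label{lem:gauss}
  If $F\in R$ is divisible by $(t_at_b)^e$ in $K[t_1,\dots,t_r]$, then $F\in(h^2t_at_b)^eR$.
\end{lemma}

\begin{proof}
  The element $h^2t_at_b=v(hu-v)$ of the polynomial ring $R$ is primitive, so Gauss's lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factors}]
  Let $Q=U\setminus U'$, and let $f\in I(U)$ be a form. Since $U'$ is a filter, we have
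  \begin{equation}
    \label{eq:below}
    f_\beta=0\quad\text{if }\sh(\beta)\notin Q\text{ and }\sh(\beta)\unlhd\nu\text{ for some }\nu\in Q.
  \end{equation}

  Let $\beta\in\Gamma$ with $\sh(\beta)\in Q$, and let $a<b$ be such that $e=\min\{\beta_a,\beta_b\}\leq c$. We show that $f_\beta$ vanishes to order at least $2e$ along $\Delta_{ab}$. Let $F\in R$ be the sum of the terms $f_\gamma t^\gamma$ with $|\gamma|=|\beta|$ and $\gamma_i=\beta_i$ for $i\neq a,b$. If such a $\gamma$ has $\min\{\gamma_a,\gamma_b\}<e$, then $\sh(\gamma)\unlhd\sh(\beta)$ by \eqref{eq:partial}, and $\sh(\gamma)_e<\lambda_e$. So $f_\gamma=0$ by \eqref{eq:below}. Thus $(t_at_b)^e$ divides $F$, and Lemma \ref{lem:gauss} gives $f_\beta\in h^{2e}O$.

  If $Q=\{\lambda\}$, this shows that $f\mapsto f_\alpha$ maps $I(U)$ to $H^0(X_\lambda,B_\lambda)$. The kernel is $I(U')$, as required.

  If $Q=P(\lambda)$, we put $\Phi(f)=\sum_{\beta\in\Gamma}f_\beta t^\beta$. It is $G$-invariant, and we have just seen that it lies in the stalk \eqref{eq:stalk} when $b>l$. Let $b\leq l$. Suppose that $\gamma_i=\alpha_i$ for all $i>l$ and that $\gamma\notin\Gamma$. Then $\sh(\gamma)_c<l$, and $\gamma$ is entrywise at most some element of $\Gamma$. So $f_\gamma=0$ by \eqref{eq:below}. Hence $\Phi(f)$ is the sum of all the terms $f_\gamma t^\gamma$ with $\gamma_i=\alpha_i$ for $i>l$, and so it belongs to $R$. It is divisible by $t^\alpha$, and by Lemma \ref{lem:gauss} it lies in \eqref{eq:stalk}. Therefore $\Phi(f)\in J^\lambda$. By \eqref{eq:below} again, $f_\gamma=0$ whenever $\gamma\notin\Gamma$ is obtained by lowering an entry of an element of $\Gamma$. This gives
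  $$\Phi(sf)=\Big(\sum_{i\leq l}s(x_i)t_i\Big)\Phi(f)\quad\text{for }s\in V,$$
  so $\Phi$ is $S$-linear. Its kernel is $I(U')$.

  Now let $\lambda$ be admissible. We prove surjectivity by induction on $c$. By Lemma \ref{lem:tor}, it suffices to show that every $\sigma\in H^0(X_\lambda,B_\lambda)$ equals $f_\alpha$ for some form $f\in I(W(\lambda))$ of degree $|\lambda|$.

  If $c=1$, then $\sigma$ is a symmetric element of $V^{\otimes r}$, so it is the full polarization $f_{(1,\dots,1)}$ of a form $f$ of degree $r$. The coefficients $f_\beta$ of any other shape are multiples of restrictions of $\sigma$ to partial diagonals, so they vanish. Hence $\supp f\subset\{\lambda\}$.

  Let $c\geq2$ and $n=\lambda_{c-1}$. The shape $\lambda^-$ is admissible, and its vector $\alpha^-$ satisfies $t^\alpha=t^{\alpha^-}t_1\cdots t_l$. For $T\subset\{1,\dots,n\}$ with $|T|=l$, let $t_T=\prod_{i\in T}t_i$. Let $\sigma_T$ be the image of $\sigma$ under a permutation of $\{1,\dots,n\}$ that takes $\{1,\dots,l\}$ to $T$. This is well defined because $\sigma$ is $G$-invariant. We claim that
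  $$\tau=t^{\alpha^-}\sum_T\sigma_Tt_T$$
  belongs to $J^{\lambda^-}$. It is invariant under the stabilizer of $\alpha^-$, and it lies in the stalk \eqref{eq:stalk} for $\lambda^-$ when $b>n$. Let $a<b\leq n$, and put $\sigma'_T=\sigma_T/h^{2c-2}\in O$. We must show that $\sum_T\sigma'_Tt_T\in R$. The terms with $a,b\notin T$ lie in $R$. If $a,b\in T$, then $h^2$ divides $\sigma'_T$, and $h^2t_at_b\in R$. The other sets come in pairs $T\ni a$ and $T'\ni b$, exchanged by the transposition of $a$ and $b$. This transposition acts trivially on $O/hO$, so $\sigma'_{T'}-\sigma'_T\in hO$. Thus $\sigma'_Tt_a+\sigma'_{T'}t_b\in Ou+Ov$, and the claim follows.

  By induction, $\tau$ is the image of a form $f\in I(W(\lambda^-))$ of degree $|\lambda|$. Then $f_\alpha=\sigma$, and $\supp f\cap P(\lambda^-)\subset\{\lambda\}$. Every other shape in $\supp f$ is lexicographically larger than all of $P(\lambda^-)$. Hence $f\in I(W(\lambda))$.
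\end{proof}

\begin{corollary}
  \label{cor:filtration}
  Let $U$ be a filter whose complement is a finite disjoint union of blocks. If $g\geq1$, assume that their bases are admissible. Then $S/I(U)$ has a filtration with one factor for each block. For admissible $\lambda$, the factor of $\{\lambda\}$ is $H^0(X_\lambda,B_\lambda)$ and the factor of $P(\lambda)$ is $J^\lambda$. The other factors are zero.
\end{corollary}

\begin{proof}
  List the blocks $Q_1,\dots,Q_n$ in increasing lexicographic order. If $Q_i$ has base $\lambda$, then $U\cup Q_i\cup\dots\cup Q_n$ is the filter $U\cup W(\lambda)$. We apply Theorem \ref{thm:factors} to consecutive filters of this chain.

  Suppose that $g=0$, that $\lambda$ is not admissible, and that a form $f$ is nonzero in the $i$-th factor. Let $\mu\in Q_i$ be the lexicographically least shape in $\supp f\setminus U$. Theorem \ref{thm:factors}, for the filter $U\cup W(\mu)$ and the block $\{\mu\}$, gives a nonzero section of $B_\mu$. Since $\mu_1=\lambda_1$, this contradicts \eqref{eq:zero}.
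\end{proof}

\section{Shape ideals have linear syzygies}
\label{sec:linear}

Throughout this section $p\geq1$, and $U$ is a filter that does not contain the empty shape. We assume that $g=0$ or that every shape outside $U$ is $p$-admissible. In particular $\dim V=d+1-g$.

\begin{theorem}
  \label{thm:linear}
  For every $e$ we have
  \begin{equation}
    \label{eq:vanish}
    \beta_{i,i+j}(I(U_{\leq e}))=0\quad\text{for }i<p\text{ and }j>e.
  \end{equation}
  The ideal $I(U)$ is componentwise linear for $p$ steps.
\end{theorem}

\begin{proof}
  We may assume that $U_{\leq e}$ is not empty. Decompose its complement as in Lemma \ref{lem:blocks}. The bases have size less than $e$, so they lie outside $U$. By Corollary \ref{cor:filtration} and Lemma \ref{lem:tor}, $S/I(U_{\leq e})$ is filtered by modules $F$ with $\Tor_i(F,\CC)_{i+j}=0$ for $i\leq p$ and $j\geq e$. This gives \eqref{eq:vanish}.

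  In particular $I(U_{\leq e})$ is generated in degrees at most $e$, so $I(U)_{\langle e\rangle}$ is its part of degree at least $e$. The quotient $I(U_{\leq e})/I(U)_{\langle e\rangle}$ is concentrated in degrees less than $e$. By the long exact sequence of $\Tor$, the vanishing \eqref{eq:vanish} also holds for $I(U)_{\langle e\rangle}$.
\end{proof}

To make the Betti numbers explicit, put $h_\lambda=\chi(X_\lambda,B_\lambda)$, except that $h_\lambda=0$ if $g=0$ and $\lambda$ is not admissible. For the empty shape $h_\lambda=1$.

\begin{lemma}
  \label{lem:chi}
  With the notation \eqref{eq:na}, $\chi(X_\lambda,B_\lambda)$ is the coefficient of $u_1^{n_1}\cdots u_c^{n_c}$ in
  $$\frac{\Big(\det\big((1-u_i)\delta_{ij}+2\min\{i,j\}\,u_i\big)_{1\leq i,j\leq c}\Big)^g}{(1-u_1)^{a_1+1}\cdots(1-u_c)^{a_c+1}}.$$
\end{lemma}

\begin{proof}
  We use Macdonald's description of the cohomology of $C_n$ \cite{Ma}. It is generated by a class $x$ of degree two and classes $\zeta_1,\dots,\zeta_{2g}$ of degree one. Each of them pulls back under an addition map to the sum of the corresponding classes on the factors. With $\theta=\sum_{a\leq g}\zeta_a\zeta_{a+g}$ and $\psi(x)=(e^x-1)^{-1}-x^{-1}$, we have
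  $$c_1(A(L))=2\theta+(d-2g+2-2n)x,\qquad\operatorname{td}(C_n)=\Big(\frac{x}{1-e^{-x}}\Big)^{n-g+1}e^{\theta\psi(x)}.$$
  The monomials $x^{n-|T|}\prod_{a\in T}\zeta_a\zeta_{a+g}$ have integral one. A monomial of top degree that is not of this form up to sign has integral zero.

  Write $x_j$ and $\zeta_{j,a}$ for the classes on the $j$-th factor of $X_\lambda$, and let $G_{ij}=2\min\{i,j\}+\delta_{ij}\psi(x_i)$. By Riemann--Roch, $\chi(B_\lambda)$ is the integral of
  $$\prod_je^{a_jx_j}\Big(\frac{x_j}{1-e^{-x_j}}\Big)^{n_j-g+1}\cdot\prod_{a\leq g}\exp\Big(\sum_{i,j}G_{ij}\zeta_{i,a}\zeta_{j,a+g}\Big).$$
  In the $a$-th exponential, the coefficient of $\prod_{i\in T}\zeta_{i,a}\zeta_{i,a+g}$ is the principal minor of $(G_{ij})$ indexed by $T$. So we may replace the second product by $\det(\delta_{ij}+x_iG_{ij})^g$ and take the coefficient of $\prod_jx_j^{n_j}$. Writing this coefficient as a residue and substituting $u_j=1-e^{-x_j}$ gives the formula.
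\end{proof}

\begin{corollary}
  \label{cor:betti}
  The Hilbert series of $S/I(U)$ is $\sum_{\mu\notin U}h_\mu t^{|\mu|}$. For every $e$,
  $$\sum_{i\geq0}(-1)^i\beta_{i,i+e}(I(U))\,t^{i+e}\equiv(1-t)^{d+1-g}\sum_{\mu\in U_{\leq e}\setminus U_{\leq e-1}}h_\mu t^{|\mu|}\pmod{t^{e+p}}.$$
\end{corollary}

\begin{proof}
  For a filter $U'$, consider the formula
  \begin{equation}
    \label{eq:HF}
    \dim(S/I(U'))_n=\sum_{\mu\notin U',\ |\mu|=n}h_\mu.
  \end{equation}
  We filter the left side by the ideals $I(U'\cup W(\mu))$ and apply Theorem \ref{thm:factors} to the blocks $\{\mu\}$. By Theorem \ref{thm:vanishing} and \eqref{eq:zero}, formula \eqref{eq:HF} holds for all $U'$ if $g=0$, or if $d$ is large compared with $n$.

  Let $g\geq1$. For fixed $\lambda$ and $n\geq|\lambda|$ and all large $d$, we deduce from \eqref{eq:HF}, Theorem \ref{thm:factors} and Lemma \ref{lem:tor} that
  $$\binom{d-g+n}{n}=\sum_{|\mu|=n}h_\mu,\qquad\chi(\Sym^{n-|\lambda|}E\otimes B_\lambda)=\sum_{\mu\in P(\lambda),\ |\mu|=n}h_\mu.$$
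  By Riemann--Roch, all terms are polynomials in $d$, so these identities hold for every $d$. The first proves \eqref{eq:HF} for $U'=\emptyset$. The second, with Lemmas \ref{lem:blocks} and \ref{lem:tor} and Corollary \ref{cor:filtration}, proves it for every nonempty $U'=U_{\leq e}$. Taking $e\geq n$, we obtain it for $U$.

  Put $F=I(U_{\leq e})/I(U_{\leq e-1})$, which is zero in degrees less than $e$. By \eqref{eq:HF}, the right side of the congruence is $\sum_{i,j}(-1)^i\beta_{i,j}(F)t^j$. Let $i<p$. By \eqref{eq:vanish} for $e$ and $e-1$, we have $\beta_{i,i+j}(F)=0$ for $j\neq e$, and $\beta_{i,i+e}(F)=\beta_{i,i+e}(I(U_{\leq e}))$. The last number equals $\beta_{i,i+e}(I(U))$, because $I(U)/I(U_{\leq e})$ is zero in degrees at most $e$.
\end{proof}

\section{Secant varieties}
\label{sec:secant}

We turn to the symbolic powers $I_k^{(m)}$. Fix $k\geq0$ and $m\geq1$. For $0\leq s\leq m$, put $e_s=m+s(k+1)$ and
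\begin{align*}
  U_s&=\Big\{\mu:\sum_{j\leq s}\max\{\mu_j-k-1,0\}\geq m\Big\},\\
  \Lambda_s&=\{(k+1+\nu_1,\dots,k+1+\nu_s):\nu_1\geq\dots\geq\nu_s\geq1,\ \nu_1+\dots+\nu_s=m\}.
\end{align*}
A shape $\mu$ lies in $U_s$ if and only if $\mu_1+\dots+\mu_i\geq e_i$ for some $i\leq s$. So $U_s$ is a filter. We write $U=U_m$.

\begin{proposition}
  \label{pro:symbolic}
  We have $I_k^{(m)}=I(U)$. Moreover $U_{\leq e}=U_s$, where $s$ is the number of $i\in\{1,\dots,m\}$ with $e_i\leq e$. The shapes of size $e_s$ in $U_s\setminus U_{s-1}$ are those of $\Lambda_s$.
\end{proposition}

\begin{proof}
  By the Zariski--Nagata theorem \cite[Theorem 3.14]{Ei}, a form $f$ lies in $I_k^{(m)}$ if and only if it vanishes to order $m$ at all points $t_1x_1+\dots+t_{k+1}x_{k+1}$. Since $C$ spans the ambient space, this means that $f_\alpha=0$ whenever $\sum_{a>k+1}\alpha_a<m$. Among the vectors $\alpha$ of a given shape $\mu$, the least value of this sum is $\sum_j\max\{\mu_j-k-1,0\}$. The latter sum reaches $m$ if and only if its first $m$ terms do. This proves $I_k^{(m)}=I(U)$.

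  A shape in $U\setminus U_s$ has size at least $e_{s+1}$. Every shape in $U_s$ is entrywise at least an element of some $\Lambda_i$ with $i\leq s$, and $\Lambda_i$ consists of shapes of size $e_i$ in $U_i\setminus U_{i-1}$. The other assertions follow.
\end{proof}

We can now prove the theorem of the introduction.

\begin{theorem}
  \label{thm:main}
  Let $p\geq1$. Suppose that $g=0$, or that
  $$p\geq\min\{k,2g-2\}\qquad\text{and}\qquad d\geq 2g+2k+2m-1+p.$$
  \begin{enumerate}
  \item The ideal $I_k^{(m)}$ is componentwise linear for $p$ steps.
  \item The Hilbert series of $S/I_k^{(m)}$ is $\sum_{\mu\notin U}h_\mu t^{|\mu|}$.
  \item If $i<p$ and $j\notin\{e_1,\dots,e_m\}$, then $\beta_{i,i+j}(I_k^{(m)})=0$.
  \item If $i<p$ and $1\leq s\leq m$, then
  $$\beta_{i,i+e_s}(I_k^{(m)})=\sum_{\substack{\mu\in U_s\setminus U_{s-1}\\ |\mu|\leq i+e_s}}(-1)^{|\mu|-e_s}\binom{d+1-g}{i+e_s-|\mu|}h_\mu.$$
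  In particular, $I_k^{(m)}$ has $\sum_{\lambda\in\Lambda_s}h_\lambda$ minimal generators of degree $e_s$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By Proposition \ref{pro:symbolic}, Theorem \ref{thm:linear} and Corollary \ref{cor:betti}, it suffices to show that every $\lambda\notin U$ is $p$-admissible when $g\geq1$. The numbers $\nu_j=\max\{\lambda_j-k-1,0\}$ have sum at most $m-1$. Hence
  $$\lambda_1\leq k+m,\qquad 2\lambda_1+\lambda_2\leq 3(k+1)+2\nu_1+\nu_2\leq 3k+2m+1.$$
  The first inequality gives $d\geq 2g-1+2\lambda_1+p$. If $p\geq 2g-2$, it also gives $d\geq 4g-3+2\lambda_1$. If $p\geq k$, the second one gives $d\geq 2g-2+2\lambda_1+\lambda_2$.
\end{proof}

\begin{example}
  Let $k=0$, $m=2$ and $d\geq 2g+4$. Then $\Lambda_1=\{(3)\}$ and $\Lambda_2=\{(2,2)\}$, so $I_0^{(2)}$ is minimally generated by cubics and quartics. By Lemma \ref{lem:chi}, their numbers are the coefficients of $u^3$ and $u^2$ in
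  $$\frac{(1+u)^g}{(1-u)^{d-2g-3}}\qquad\text{and}\qquad\frac{(1+3u)^g}{(1-u)^{2d-4g-3}},$$
  respectively. For an elliptic normal sextic these are $2$ and $30$.
\end{example}

Next, we identify the generators.

\begin{theorem}
  \label{thm:products}
  If $d\geq 2g+4k+2m+1$, then
  $$I_k^{(m)}=\sum_{s=1}^m\ \sum_{\lambda\in\Lambda_s}I_{\lambda_1-2}\cdots I_{\lambda_s-2}.$$
  In other words, \eqref{eq:products} holds.
\end{theorem}

\begin{proof}
  Let $I'$ be the right side. Proposition \ref{pro:symbolic} gives $I_{k+\nu-1}\subset I_k^{(\nu)}$ for $\nu\geq1$, so $I'\subset I_k^{(m)}$.

  Let $\lambda\in\Lambda_s$, and let $\alpha$ be the non-increasing vector of shape $\lambda$. Take sections $\sigma_j\in H^0(C_{\lambda_j},A(L))$. As in the proof of Theorem \ref{thm:factors}, $\sigma_j$ is the full polarization of a form $f_j\in I_{\lambda_j-2}$ of degree $\lambda_j$, whose expansion involves only squarefree monomials. By \eqref{eq:partial}, every shape $\mu\in\supp(f_1\cdots f_s)$ satisfies $\mu\unrhd\lambda$. There is only one way to write $t^\alpha$ as a product of squarefree monomials of degrees $\lambda_1,\dots,\lambda_s$, so
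  \begin{equation}
    \label{eq:leading}
    (f_1\cdots f_s)_\alpha=\prod_{j=1}^s\sigma_j(x_1,\dots,x_{\lambda_j}).
  \end{equation}
  Since $\lambda_1+\lambda_2\leq 2k+2+m$, Proposition \ref{pro:mult} shows that the sections \eqref{eq:leading} span $H^0(X_\lambda,B_\lambda)$.

  We prove $I(U_s)\subset I'$ by induction on $s$, starting from $I(U_0)=0$. The hypothesis of Theorem \ref{thm:main} holds with $p=2k+2$. So by \eqref{eq:vanish}, $I(U_s)$ is generated by $I(U_{s-1})$ and by forms $f$ of degree $e_s$. Suppose that such an $f$ is not in $I(U_{s-1})$, and let $\lambda\in\Lambda_s$ be the lexicographically least shape in $\supp f\setminus U_{s-1}$. Theorem \ref{thm:factors}, for the filter $U_{s-1}\cup W(\lambda)$ and the block $\{\lambda\}$, gives $f_\alpha\in H^0(X_\lambda,B_\lambda)$. Subtracting a linear combination of the products above, we remove $\lambda$ from $\supp f$. This adds only shapes of size $e_s$ in $U_s$ that are lexicographically larger than $\lambda$. After finitely many steps we reach an element of $I(U_{s-1})$, so $f\in I'$.
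\end{proof}

\begin{corollary}
  \label{cor:reg}
  Suppose that $g=0$ and $d\geq 2k+2$, or that $g\geq1$, $m\geq2$ and $d\geq 4g+2k+2m-3$. Then $\reg I_k^{(m)}=m(k+2)$.
\end{corollary}

\begin{proof}
  Note that $e_m=m(k+2)$. For $g=0$ the upper bound follows from Theorem \ref{thm:main}(3). Let $g\geq1$. Every $\lambda\notin U$ has $\lambda_1\leq k+m$, so it is admissible and $d\geq 4g+2\lambda_1-3$. We apply Lemma \ref{lem:blocks} with $e=e_m$, and then Corollary \ref{cor:filtration}. The factor of a block $\{\lambda\}$ has regularity at most $|\lambda|<e_m$. So does $J^\lambda$ when $\lambda$ has at least two entries, by Lemma \ref{lem:tor} and Theorem \ref{thm:vanishing}. If $\lambda=(l)$ and $P(\lambda)\cap U=\emptyset$, then $l\leq k+1$. Since $\dim X_\lambda=l$, Lemma \ref{lem:tor} gives $\reg J^\lambda\leq 2l<e_m$. Hence $\reg I_k^{(m)}\leq e_m$.

  In both cases $d\geq 2g+2k+2$, so $L$ is a product of two line bundles with at least $k+2$ independent sections each. By \eqref{eq:cohN}, $A(L)$ has a nonzero section on $C_{k+2}$. Let $f\in I_k$ be the corresponding form. By \eqref{eq:leading}, $\supp f^m$ contains the shape $(k+2,\dots,k+2)\in\Lambda_m$, which is entrywise minimal in $U$. Thus $f^m\notin V\cdot I_k^{(m)}$, and $I_k^{(m)}$ has a minimal generator of degree $e_m$.
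\end{proof}

For $g=0$, the ideal $I_k$ is generated by the $(k+2)$-minors of a Hankel matrix in $d+1$ variables, and we obtain the complete Betti tables. For an admissible shape $\lambda$ with $s$ entries and $0\leq q\leq d+1-\lambda_s$, put
$$b_q(\lambda)=\binom{d+1-\lambda_s}{q}\binom{a_s-q+\lambda_s}{\lambda_s}\prod_{j<s}\binom{a_j+n_j}{n_j},$$
with $a_j$ and $n_j$ as in \eqref{eq:na}. For other $q$, put $b_q(\lambda)=0$.

\begin{corollary}
  \label{cor:hankel}
  Let $g=0$. For all $d$, $k$ and $m$, the ideal $I_k^{(m)}$ is componentwise linear, and its Betti table is concentrated in the rows $e_1,\dots,e_m$. For all $i\geq0$,
  $$\beta_{i,i+e_s}(I_k^{(m)})=\sum_\lambda(-1)^{|\lambda|-e_s}\,b_{i+e_s-|\lambda|}(\lambda),$$
  where $\lambda$ runs over the shapes in $U_s\setminus U_{s-1}$ with exactly $s$ entries and $2\lambda_1\leq d+2$.
\end{corollary}

\begin{proof}
  Theorem \ref{thm:main} and Corollary \ref{cor:betti} hold for every $p$. The admissible shapes in $U_s\setminus U_{s-1}$ form the disjoint union of the blocks $P(\lambda)$ for the indicated $\lambda$. By Theorem \ref{thm:factors} and \eqref{eq:HF}, the Hilbert series of $J^\lambda$ is $\sum_{\mu\in P(\lambda)}h_\mu t^{|\mu|}$. By Lemma \ref{lem:tor}, $J^\lambda$ has a linear resolution with Betti numbers $h^0(B_\lambda\otimes\wedge^qM)=b_q(\lambda)$. Substituting in Corollary \ref{cor:betti} gives the formula.
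\end{proof}

\begin{example}
  Let $C$ be the rational normal sextic, $k=0$ and $m=3$. The shapes in Corollary \ref{cor:hankel} are $(4)$ for $s=1$, then $(3,2)$ and $(3,3)$ for $s=2$, and $(2,2,2)$ for $s=3$. They give the following Betti table for $I_0^{(3)}$.
  $$\begin{matrix}
    &0&1&2&3&4&5\\
    \text{total:}&176&670&1030&790&299&44\\
    \text{4:}&1&.&.&.&.&.\\
    \text{5:}&84&280&370&240&74&8\\
    \text{6:}&91&390&660&550&225&36
  \end{matrix}$$
\end{example}

\section{Other considerations}
\label{sec:other}

\subsection*{Sharpness}
For every $k$ and $m$, the bound on $d$ in Theorem \ref{thm:main} cannot be lowered by one.

\begin{example}
  Let $C$ be an elliptic normal curve of degree $d=2k+2m+p$, with $p\geq2$. The variety $\Sigma_{k+m-1}$ has codimension $p$. By \cite[Theorem 1.2]{ENP} (see also \cite{ENP26}), its ideal is generated in degree $k+m+1=e_1$, and its coordinate ring is Cohen--Macaulay of regularity $2(k+m)$. Hence $I_{k+m-1}$ is not linear for $p$ steps. Since $I_{k+m-1}=I(U_1)$, this ideal is the component $(I_k^{(m)})_{\langle e_1\rangle}$. So $I_k^{(m)}$ is not componentwise linear for $p$ steps.
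\end{example}

\subsection*{Open questions}
The condition $p\geq\min\{k,2g-2\}$ comes from the term $\lambda_{j+1}$ in Proposition \ref{pro:flags}. It is not needed for $m=1$, by \cite{ENP}. We were not able to remove it for $m\geq2$.

\begin{problem}
  Does Theorem \ref{thm:main} hold for $1\leq p<\min\{k,2g-2\}$? Does \eqref{eq:products} hold as soon as $d\geq 2g+2k+2m$?
\end{problem}

In positive genus our bounds grow with $m$, so they cover finitely many symbolic powers for each embedding.

\begin{problem}
  Let $g\geq1$ and fix $L$ of large degree. Describe the generators of $I_k^{(m)}$ for all $m$.
\end{problem}

\end{document}
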